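# A short proof of the product theorem for wave front sets in Colombeau algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann and Kunzinger proved that Hörmander's bound for the wave front set of a product holds for Colombeau generalized functions whose wave front sets are in favorable position. We prove their theorem from the definitions, using one lemma and the finite intersection property. The proof needs no results on sums of cones, no splitting of the convolution integral and no stationary phase. The invariance under cutoffs that it requires is a special case of the same lemma. We also show with plane waves that both the hypothesis and the conclusion are sharp.

## 1. Introduction

Let $\Omega\subseteq\mathbb R^n$ be open and let $\mathcal G(\Omega)$ be the Colombeau algebra. For $U\in\mathcal G(\Omega)$, let $\mathrm{WF}_g(U)\subseteq\Omega\times(\mathbb R^n\setminus0)$ be its generalized wave front set [4, 8]. Sums of wave front sets are taken fibrewise. Two wave front sets are *in favorable position* if their sum contains no point $(x,0)$.

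**Theorem 1** (Hörmann–Kunzinger [9, Theorem 8]). *If the wave front sets of $U_1,U_2\in\mathcal G(\Omega)$ are in favorable position, then*
$$
\mathrm{WF}_g(U_1U_2)\subseteq\big(\mathrm{WF}_g(U_1)+\mathrm{WF}_g(U_2)\big)\cup\mathrm{WF}_g(U_1)\cup\mathrm{WF}_g(U_2).
$$

### Previous proofs

For distributions the result is Hörmander's [7, Theorem 8.2.10]; see also the exposition [2]. In [7] the product is the pullback of the tensor product to the diagonal. The proof there rests on a cutoff lemma, a tensor product theorem and a pullback theorem (Lemma 8.1.1, Theorems 8.2.9 and 8.2.4).

In $\mathcal G$ one must also keep the power of the regularization parameter independent of the order of decay. The simplest proof of Theorem 1 that I know in the literature is the original one [9]. It constructs conic neighborhoods of the two singular cones whose sum is controlled, and then estimates a convolution region by region. The Gevrey and ultraregular versions of Benmeriem and Bouzar ([3, Theorem 27], [1, Theorem 20]) rely on the same lemma about sums of cones.

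There are two related approaches in the special Colombeau algebra. Haller [6] proves a general pullback theorem by means of a stationary phase theorem for generalized phases. Vernaeve [11, Proposition 3.5] gives a short argument for a refined wave front set when one factor is regular, using the theory of generalized point values.

### What is new

The contribution is a simpler proof of Theorem 1, with unchanged hypotheses and conclusion. We start from a closed cone around the direction to be proved regular and take its *preimage* under addition. This preimage is automatically closed, so the geometry of sums of cones never arises. One compactness argument then chooses the cone and the cutoff together.

| Task | In [9] | Here |
|---|---|---|
| Geometry of cones | A three-part lemma, with one part quoted from [5] | The cases $t=0$ and $t>0$ of $\eta+\zeta=t\xi$ |
| Uniform power of $\varepsilon$ | A finite covering | A finite covering |
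| Convolution | Three regions, Peetre's inequality, rescaling and a further splitting | One undivided integral |
| Cutoffs | Quoted from [8] | Deduced from the same lemma |

The individual tools are classical. Working with $\hat v(\eta)\hat w(\zeta)$ is Hörmander's tensor product idea, seen on the Fourier side. Multiplying finitely many cutoffs comes from [7, §8.1]. No microlocal result from any of these sources is assumed.

Section 2 recalls the definitions, and Section 3 is the entire proof. Section 4, which is not needed for Theorem 1, proves sharpness.

## 2. Definitions

We use the algebra of [9, 10]. It is built from a decreasing sequence $\mathcal A_0\supseteq\mathcal A_1\supseteq\cdots$ of nonempty sets of mollifiers. Here $\mathcal A_M$ consists of the $n$-fold tensor powers of test functions on $\mathbb R$ with integral $1$ and vanishing moments of orders $1,\dots,M$. Put $\phi_\varepsilon=\varepsilon^{-n}\phi(\cdot/\varepsilon)$.

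For a quantity $a\ge0$ depending on $\phi\in\mathcal A_0$, write $a=O(\varepsilon^r)$ if
$$
\exists M\ \ \forall\phi\in\mathcal A_M\ \ \exists c,\varepsilon_0>0:\qquad a(\phi_\varepsilon)\le c\,\varepsilon^r\quad(0<\varepsilon<\varepsilon_0).
$$
Since the sets $\mathcal A_M$ decrease, finitely many such bounds can be added and multiplied as usual. Call $a$ *moderate* if $a=O(\varepsilon^{-N})$ for some $N$, and *negligible* if $a=O(\varepsilon^q)$ for every $q$.

An element of $\mathcal G(\Omega)$ is represented by a family $u=(u(\phi,\cdot))_{\phi\in\mathcal A_0}$ of smooth functions such that $\sup_K|\partial^\alpha u|$ is moderate for every compact $K\subset\Omega$ and every $\alpha$. Two families are identified if all these quantities are negligible for their difference. Products, norms and Fourier transforms of families are taken for each $\phi$ separately, and we suppress $\phi$.

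For a family $f$ of functions on $\mathbb R^d$ and a set $A\subseteq\mathbb R^d$, put
$$
\|f\|_{p,A}=\sup_{z\in A}\,(1+|z|)^p|f(z)|.
$$
The family is *rapidly decreasing on $A$* if there is **one** $N$ such that $\|f\|_{p,A}=O(\varepsilon^{-N})$ for **all** $p\in\mathbb N_0$. As in [9], the index $M$ may depend on $p$. Rapid decrease on finitely many sets implies rapid decrease on their union, by taking the largest $N$.

A *cone* is a set invariant under multiplication by positive scalars. A representative $v$ is *compactly supported* if all its members vanish outside one compact set. In that case $\|v\|_{L^1}$ is moderate, and $\hat v(\xi)=\int e^{-iy\cdot\xi}v(y)\,dy$ satisfies $|\hat v|\le\|v\|_{L^1}$. Define
$$
S(v)=\{0\}\cup\{\xi\ne0:\ \xi\text{ has no conic neighborhood on which }\hat v\text{ is rapidly decreasing}\}.
$$
This is the cone $\Sigma_g$ of [9] with the origin added. It is closed, because its complement is open by definition.

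A *cutoff at $x$* is a function $\chi\in C_c^\infty(\Omega)$ with $\chi(x)\neq0$. If $u$ represents $U$, set
$$
S_x(U)=\bigcap_{\chi\text{ cutoff at }x}S(\chi u),\qquad
\mathrm{WF}_g(U)=\{(x,\xi):\ 0\ne\xi\in S_x(U)\}.
$$
The choice of $u$ does not matter. Indeed, if $u$ represents $0$, then integration by parts shows that every $\|\widehat{\chi u}\|_{p,\mathbb R^n}$ is negligible.

## 3. The proof

For compactly supported representatives $v,w$ and a closed cone $C\subseteq\mathbb R^n$, consider the compact set
$$
E(v,w,C)=\{(\eta,\zeta)\in S(v)\times S(w):\ |(\eta,\zeta)|=1,\ \ \eta+\zeta\in C\}.
$$

**Lemma 2.** *If $E(v,w,C)$ is empty, then $\widehat{vw}$ is rapidly decreasing on $C$.*

*Proof.* Write $z=(\eta,\zeta)$ and $F(z)=\hat v(\eta)\hat w(\zeta)$. We first show that $F$ is rapidly decreasing on the closed cone $D=\{z:\eta+\zeta\in C\}$.

Let $z_0=(\eta_0,\zeta_0)\in D$ be a unit vector. By hypothesis $\eta_0\notin S(v)$ or $\zeta_0\notin S(w)$. By symmetry, assume the former. Then $\eta_0\neq0$, and $\hat v$ is rapidly decreasing on an open cone $\Gamma\ni\eta_0$. With $c=|\eta_0|/2$, the open cone
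$$
W=\{z:\ \eta\in\Gamma,\ |\eta|>c|z|\}
$$
contains $z_0$, and
$$
\|F\|_{p,W}\le c^{-p}\,\|\hat v\|_{p,\Gamma}\,\|w\|_{L^1}.
$$
So $F$ is rapidly decreasing on $W$. By compactness of the unit sphere, finitely many such cones cover $D\setminus0$. Since $|F(0)|$ is moderate, $F$ is rapidly decreasing on $D$.

Now use $\widehat{vw}(\xi)=(2\pi)^{-n}\int F(\eta,\xi-\eta)\,d\eta$. For $\xi\in C$, the point $z=(\eta,\xi-\eta)$ lies in $D$ and satisfies $|\xi|\le2|z|$ and $|\eta|\le|z|$. Hence
$$
\|\widehat{vw}\|_{p,C}\le 2^p\,\|F\|_{p+n+1,D}\int_{\mathbb R^n}\frac{d\eta}{(1+|\eta|)^{n+1}}.
$$
The right side is $O(\varepsilon^{-N})$ with $N$ independent of $p$. ∎

As a special case,
$$
S(\psi v)\subseteq S(v)\qquad\text{for every }\psi\in C_c^\infty(\Omega).\tag{1}
$$
Indeed, any $\xi\notin S(v)$ has a closed conic neighborhood $C$ with $C\cap S(v)=\{0\}$. Since $\hat\psi$ is a Schwartz function, $S(\psi)=\{0\}$. Thus $E(\psi,v,C)$ is empty, and Lemma 2 gives $\xi\notin S(\psi v)$.

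**Proof of Theorem 1.** Fix $x\in\Omega$ and representatives $u_1,u_2$. Because both cones $S_x(U_j)$ contain $0$, the assertion at $x$ is
$$
S_x(U_1U_2)\subseteq S_x(U_1)+S_x(U_2).\tag{2}
$$
Let $\xi$ lie outside the right side; in particular $\xi\neq0$. Consider the compact sets $E(\chi u_1,\chi u_2,C)$, where $\chi$ ranges over the cutoffs at $x$ and $C$ over the closed conic neighborhoods of $\xi$. A point common to all of them would be a unit vector $(\eta,\zeta)\in S_x(U_1)\times S_x(U_2)$ with
$$
\eta+\zeta=t\xi\qquad\text{for some }t\ge0.
$$
If $t=0$, then $\eta=-\zeta\ne0$, contrary to favorable position. If $t>0$, then $\xi=\eta/t+\zeta/t$, contrary to the choice of $\xi$.

Hence finitely many of these sets, given by $(\chi_1,C_1),\dots,(\chi_m,C_m)$, have empty intersection. Put $\chi=\chi_1\cdots\chi_m$ and $C=C_1\cap\dots\cap C_m$. By (1), the set $E(\chi u_1,\chi u_2,C)$ is contained in each of them, so it is empty. Lemma 2 gives $\xi\notin S(\chi^2u_1u_2)$. Since $\chi^2$ is a cutoff at $x$, we conclude that $\xi\notin S_x(U_1U_2)$. ∎

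**Remarks.**

1. The proof of (2) uses favorable position only at the point $x$.
2. With the cutoffs omitted, the same argument gives $S(vw)\subseteq S(v)+S(w)$ whenever $S(v)\cap(-S(w))=\{0\}$. This is [9, Proposition 7].
3. The proof applies word for word to the special Colombeau algebra. There, families are indexed by $\varepsilon\in(0,1]$ and $O(\varepsilon^r)$ has its ordinary meaning.

## 4. Sharpness

Hörmann and Kunzinger show that favorable position cannot be dropped [9, Example 10]. Their example, suggested by Oberguggenberger, multiplies two delta nets concentrated on lines that merge as $\varepsilon\to0$. Plane waves, the standard test functions of microlocal analysis, give a short argument that covers every pair of cones.

**Proposition 3.** *Let $x\in\Omega$, and let $A,B\subseteq\mathbb R^n$ be closed cones containing $0$. Let $P$ be the union of the sets $S_x(U_1U_2)$ over all $U_1,U_2\in\mathcal G(\Omega)$ with $S_x(U_1)\subseteq A$ and $S_x(U_2)\subseteq B$. Then*
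$$
P=\begin{cases}A+B&\text{if }A\cap(-B)=\{0\},\\ \mathbb R^n&\text{otherwise.}\end{cases}
$$

*Proof.* Let $\lambda(\phi)=1/\operatorname{diam}\operatorname{supp}\phi$, so that $\lambda(\phi_\varepsilon)=\lambda(\phi)/\varepsilon$. For $a,b\in\mathbb R^n$ put
$$
e_{a,b}(y)=e^{iy\cdot k},\qquad k=\lambda^2a+\lambda b.
$$
Since $\sup|\partial^\alpha e_{a,b}|=O(\varepsilon^{-2|\alpha|})$, this defines an element of $\mathcal G(\Omega)$. Let $\omega=a$ if $a\ne0$, and $\omega=b$ otherwise. We claim that
$$
S_x(e_{a,b})=[0,\infty)\,\omega.\tag{3}
$$

If $\omega=0$, then $e_{a,b}=1$ and (3) is clear. Otherwise, fix $\phi$ and evaluate at $\phi_\varepsilon$. As $\varepsilon\to0$, we have $k/|k|\to\omega/|\omega|$, and $\varepsilon|k|$ stays bounded away from $0$. For any cutoff $\chi$ at $x$,
$$
\widehat{\chi e_{a,b}}(\theta)=\hat\chi(\theta-k).
$$

A point outside the ray $[0,\infty)\omega$ has a closed conic neighborhood $C$ with $\omega\notin C$. Let $2\delta>0$ be the distance from $\omega/|\omega|$ to $C$. For small $\varepsilon$ and all $\theta\in C$ we have $|\theta-k|\ge\delta|k|$, and hence $|\theta|\le(1+\delta^{-1})|\theta-k|$. Since $\hat\chi$ is a Schwartz function, $\widehat{\chi e_{a,b}}$ is rapidly decreasing on $C$, with $N=0$.

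Conversely, choose $\theta_0$ with $\hat\chi(\theta_0)\neq0$. Any open cone $\Gamma\ni\omega$ contains $k+\theta_0$ for small $\varepsilon$. Thus, for every $p$, the quantity $\|\widehat{\chi e_{a,b}}\|_{p,\Gamma}$ is at least a positive constant times $\varepsilon^{-p}$. No single $N$ works for all $p$, so $\omega\in S(\chi e_{a,b})$. This proves (3).

For $\eta\in A$ and $\zeta\in B$, the identity $e_{\eta,0}\,e_{\zeta,0}=e_{\eta+\zeta,0}$ and (3) show that $\eta+\zeta\in P$. If $A\cap(-B)=\{0\}$, then (2) gives the reverse inclusion $P\subseteq A+B$.

If instead $0\ne\eta\in A\cap(-B)$, then
$$
e_{\eta,\xi}\;e_{-\eta,0}=e_{0,\xi}\tag{4}
$$
shows, again by (3), that every $\xi\in\mathbb R^n$ lies in $P$. ∎

In particular, if $\eta$ and $\xi$ are linearly independent, the product (4) violates the inclusion of Theorem 1 at every point of $\Omega$. So favorable position cannot be dropped in any dimension $n\ge2$.
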